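\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\hW}{\mathring W^{1,2}}
\newcommand{\Wloc}{W^{1,2}_{\rm loc}}
\newcommand{\Lloc}{L^2_{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\osc}{osc}

\title[Schr\"odinger operators in energy space: a short proof]
{A short proof of the boundedness criterion for Schr\"odinger operators in energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

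\begin{abstract}
Carron and Lansade extended the Maz'ya--Verbitsky description of form bounded
potentials $V$ to weighted manifolds with volume doubling and Poincar\'e
inequalities. We give a short proof of their theorem, including the estimate
for the canonical form $d\Delta^{-1}V$. The function $w=\Delta^{-1}V$ has
bounded mean oscillation. Expanding a square gives the required inequality with
each of the weights $e^{sw}$ and $e^{-sw}$, for small $s>0$, and the positivity
of the heat kernel removes the weights. No capacity and no estimate of the Hodge
projector is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Riemannian version of the following criterion of Maz'ya
and Verbitsky \cite{MV02}.

\begin{thm}\label{thm:euclid}
Let $n\ge3$. The quadratic form $\varphi\mapsto\la V,\varphi^2\ra$ of a
distribution $V$ on $\R^n$ is bounded with respect to the Dirichlet integral on
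$\cC^\infty_c(\R^n)$ exactly when $V=d^*\theta$ for a $1$-form $\theta\in\Lloc$
such that $\varphi\mapsto\int|\theta|^2\varphi^2dx$ is bounded in the same
sense. In that case $\theta=d\Delta^{-1}V$ is a possible choice.
\end{thm}

Let $(M,g,\mu)$ be a complete connected Riemannian manifold, equipped with a
measure of smooth positive density. We write $\|\cdot\|$ for the $L^2_\mu$ norm,
$d^*_\mu$ for the formal adjoint of $d$, and $\Delta=d^*_\mu d\ge0$. The problem
is to describe the distributions $V$ such that, for some $\bfA>0$,
\begin{equation}\label{V}
\forall\varphi,\phi\in\cC^\infty_c(M)\colon\quad
|\la V,\varphi\phi\ra|\le\bfA\,\|d\varphi\|\,\|d\phi\|.
\end{equation}

\begin{defi}
The manifold is parabolic if there are functions $\chi_\ell\in\cC^\infty_c(M)$,
with values in $[0,1]$, that tend to $1$ locally uniformly while
$\|d\chi_\ell\|\to0$. Otherwise it is non-parabolic.
\end{defi}

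\begin{defi}
The doubling condition and the Poincar\'e inequalities require that, for every
geodesic ball $B=B(x,r)$,
\begin{align}
\mu(B(x,R))&\le\kappa\,(R/r)^\nu\mu(B)&&\text{for all }R\ge r,
\tag{$\mathrm D_{\kappa,\nu}$}\label{D}\\
\int_B|\varphi-\varphi_B|^2d\mu&\le\lambda\,r^2\int_B|d\varphi|^2d\mu
&&\text{for all }\varphi\in\cC^1(B),\tag{$\mathrm P_\lambda$}\label{P}
\end{align}
where $\varphi_B=\fint_B\varphi\,d\mu$ is the mean of $\varphi$ on $B$.
\end{defi}

On a non-parabolic manifold, the completion $\hW(M)$ of $\cC^\infty_c(M)$ for
the norm $\|d\varphi\|$ is continuously embedded in $\Wloc(M)$. By the Riesz
representation theorem, $\Delta$ is an isometry from $\hW(M)$ onto its dual.
Thus \eqref{V} says that $\Delta-V$ is bounded between these two spaces. The
distribution $V$ need not belong to the dual, but $\chi V$ does when
$\chi\in\cC^\infty_c(M)$. Following the Euclidean practice \cite{MV06}, we set
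\begin{equation}\label{deftheta}
d\Delta^{-1}V=\lim_{R\to\infty}d\Delta^{-1}(\chi_RV),
\end{equation}
where $\chi_R$ is a cut-off function of the ball $B(o,R)$. We will see that this
limit exists in $\Lloc$ and depends on no choice. The theorem that we reprove is
the main result of Carron and Lansade \cite{CL}.

\begin{theo}\label{thm:main}
Let $(M,g,\mu)$ be complete and non-parabolic, and assume \eqref{D} and
\eqref{P}. Then \eqref{V} holds for some $\bfA$ if and only if $V=d^*_\mu\theta$
for a form $\theta\in\Lloc(T^*M)$ such that, for some $\bfB$,
\begin{equation}\label{T}
\forall\varphi\in\cC^\infty_c(M)\colon\quad
\int_M|\theta|^2\varphi^2\,d\mu\le\bfB\int_M|d\varphi|^2\,d\mu.
\end{equation}
More precisely, \eqref{T} implies \eqref{V} with $\bfA=2\sqrt\bfB$, and
\eqref{V} implies \eqref{T} with $\theta=d\Delta^{-1}V$ and $\bfB=c\bfA^2$,
where $c$ depends only on $\kappa,\nu,\lambda$.
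\end{theo}

Summing over dyadic annuli shows that the limit \eqref{deftheta} is the
differential of a function $w$ of bounded mean oscillation:
\[
\|w\|_*:=\sup_B\fint_B|w-w_B|\,d\mu\le C\bfA .
\]
The core of the proof is then the following statement.

\begin{theo}\label{thm:bmo}
Let $(M,g,\mu)$ be as in Theorem~\ref{thm:main}. If $w\in\Wloc(M)$ has bounded
mean oscillation and $V=\Delta w$ satisfies \eqref{V}, then
\[
\forall\varphi\in\cC^\infty_c(M)\colon\quad
\|\varphi\,dw\|\le C(\kappa,\nu,\lambda)\,\big(\bfA+\|w\|_*\big)\,\|d\varphi\|.
\]
\end{theo}

Here is the idea. If $b$ is a small multiple of $w$, testing \eqref{V} on
$e^{\pm b}\rho$ gives at once
\[
\|e^{\pm b}\rho\,db\|\le\|e^{\pm b}d\rho\|.
\]
This is the desired inequality with two reciprocal weights. We transfer both
estimates to the operator $\Delta^{-1/2}$. Its kernel is positive, so the
weights disappear by $2\le e^t+e^{-t}$.

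The proof in \cite{CL}, like the one in \cite{MV02}, checks a capacitary
condition equivalent to \eqref{T}. It requires bounds for the Hodge projector
with weights that are powers, larger than one, of equilibrium potentials. In
\cite{CL} these bounds come from Green function estimates, reverse H\"older
inequalities for gradients, and the theorems of Auscher--Coulhon \cite{AC} and
Auscher--Martell \cite{AM}. They have their own interest, but we neither use nor
recover them. Beyond basic real and functional analysis, we only need the four
classical facts (F1)--(F4) stated below.

On $\R^n$, Jaye, Maz'ya and Verbitsky \cite{JMV} found another approach to
Theorem~\ref{thm:euclid}, which also relies on the John--Nirenberg inequality.
They construct a positive solution $u$ of the Schr\"odinger equation. The
Riccati equation for $\log u$ then expresses $V$ as a divergence plus a
quadratic term. We exponentiate the solution of the linear equation
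$\Delta w=V$ instead, so no quadratic term remains to be treated.

Several of our ingredients have known sources. That $\Delta^{-1}V$ lies in BMO
is shown for $\R^n$ in \cite{MV06}. Conjugating by the exponential of a BMO
function is a device of Coifman, Rochberg and Weiss \cite{CRW}. The computation
in Lemma~\ref{lem:hardy} is of the kind used by Agmon \cite{Ag}, and the removal
of the weights is an elementary case of interpolation with change of measure
\cite{SW}. The weighted distance in Lemma~\ref{lem:major} is a standard
construction in the theory of upper gradients \cite{He}. Its use with a maximal
function is in the spirit of David and Semmes \cite{DS}; see \cite{CILV} for a
related comparison of Riesz potentials with Sobolev functions.

Section~2 contains two weighted inequalities, from which
Theorem~\ref{thm:bmo} is deduced in Section~3. Section~4 constructs $w$ and
proves Theorem~\ref{thm:main}. An appendix, not used in the proof, checks that
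\eqref{deftheta} is the same form as the one defined by duality in \cite{CL}.

\section*{Some notations and classical facts}

From now on $(M,g,\mu)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and
$C$ denotes positive constants depending only on $\kappa,\nu,\lambda$. Functions
and distributions are real; a complex $V$ is treated through its real and
imaginary parts. Balls are open, and $tB=B(x,tr)$ if $B=B(x,r)$.

A \emph{cut-off function} of $B=B(x,r)$ is a function $\chi\in\cC^\infty_c(2B)$
with $0\le\chi\le1$, $\chi=1$ on $B$ and $|d\chi|\le2/r$. Since $M$ is complete,
such functions are obtained by smoothing the distance to $x$. They satisfy
$\|d\chi\|^2\le4\mu(M)/r^2$, so non-parabolicity forces $\mu(M)=\infty$. In
particular $M$ is unbounded, and $\Delta$ has trivial kernel in $L^2_\mu$.

The first two facts below follow from \eqref{D} and \eqref{P} by the work of
Grigor'yan and Saloff-Coste \cite{Gr,SC92}; see also \cite[Chapter~5]{SC02}. The
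last two involve only doubling.

\begin{enumerate}
\item[(F1)] \emph{Gaussian upper bound.} The kernel of $e^{-t\Delta}$ satisfies
\[
0\le P(t,x,y)\le\frac{C}{\mu(B(x,\sqrt t))}\,e^{-d(x,y)^2/(5t)}.
\]
\item[(F2)] \emph{H\"older regularity.} There is
$\alpha=\alpha(\kappa,\nu,\lambda)\in(0,1]$ such that, if $u$ is harmonic on
$B(x,R)$ and $0<r\le R/2$, then
\[
\osc_{B(x,r)}u\le C\Big(\frac rR\Big)^\alpha
\Big(\fint_{B(x,R)}u^2d\mu\Big)^{1/2}.
\]
\item[(F3)] \emph{John--Nirenberg inequality} (\cite{JN}, \cite[Section~5]{ABKY}).
There is $\varepsilon=\varepsilon(\kappa,\nu)>0$ such that
$\|b\|_*\le\varepsilon$ implies $\fint_Be^{4|b-b_B|}d\mu\le C$ for every ball
$B$.
\item[(F4)] \emph{Hardy--Littlewood theorem} \cite[Chapter~2]{He}. If $\sigma$
is a doubling measure on $M$ and $p>1$, then
\[
\cM_\sigma f(y)=\sup_{B\ni y}\frac1{\sigma(B)}\int_B|f|\,d\sigma
\]
defines a bounded operator on $L^p_\sigma$, with a bound depending only on $p$
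and the doubling constant. We write $\cM=\cM_\mu$.
\end{enumerate}

\section{Weighted inequalities given by exponentials}

\subsection{A Hardy type inequality}
The first lemma uses no geometric assumption.

\begin{lem}\label{lem:hardy}
Let $b\in\Wloc(M)$ be such that $e^{2b}\in\Lloc(M)$ and
$\la\Delta b,\psi^2\ra\le\|d\psi\|^2$ for all $\psi\in\cC^\infty_c(M)$. Then
every compactly supported Lipschitz function $\rho$ satisfies
\[
\int_M|db|^2\rho^2e^{2b}\,d\mu\le\int_M|d\rho|^2e^{2b}\,d\mu.
\]
\end{lem}

\begin{proof}
The hypothesis reads
\begin{equation}\label{square}
\int_M\big(|d\psi|^2-2\psi\la db,d\psi\ra\big)\,d\mu\ge0.
\end{equation}
It extends to bounded $\psi\in W^{1,2}$ with compact support. Indeed, such a
$\psi$ is the limit, in $W^{1,2}$ and almost everywhere, of uniformly bounded
smooth functions $\psi_k$ supported in a fixed compact set, and
$\psi_k\,db\to\psi\,db$ in $L^2_\mu$ by dominated convergence.

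Take $\psi=e^{\min(b,N)}\rho$. On $\{b<N\}$ we have
$d\psi=e^b(d\rho+\rho\,db)$, and the integrand of \eqref{square} equals
$e^{2b}(|d\rho|^2-\rho^2|db|^2)$. On $\{b\ge N\}$ it equals
$e^{2N}(|d\rho|^2-2\rho\la db,d\rho\ra)$. Hence
\[
\int_{\{b<N\}}|db|^2\rho^2e^{2b}d\mu\le\int_M|d\rho|^2e^{2b}d\mu
+2\int_{\{b\ge N\}}|\rho|\,|d\rho|\,|db|\,e^{2b}d\mu.
\]
As $|db|\,e^{2b}$ is locally integrable, the last term tends to $0$ when
$N\to\infty$.
\end{proof}

\subsection{The maximal function}
The second lemma is an easy case of Muckenhoupt's theorem \cite{Mu}. We include
the classical argument.

\begin{lem}\label{lem:max}
If $\|b\|_*\le\varepsilon$, then for every measurable $f\ge0$,
\[
\int_M(\cM f)^2e^{2b}\,d\mu\le C\int_Mf^2e^{2b}\,d\mu.
\]
\end{lem}

\begin{proof}
Let $d\sigma=e^{2b}d\mu$. By (F3), $\sigma(B)\le Ce^{2b_B}\mu(B)$ and
$\fint_Be^{-4b}d\mu\le Ce^{-4b_B}$. H\"older's inequality then gives
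\[
\fint_Bf\,d\mu\le\Big(\fint_Bf^{3/2}e^{2b}d\mu\Big)^{2/3}
\Big(\fint_Be^{-4b}d\mu\Big)^{1/3}
\le C\Big(\frac1{\sigma(B)}\int_Bf^{3/2}d\sigma\Big)^{2/3}.
\]
Choosing for $f$ the indicator function of $\frac12B$, we get
$\sigma(B)\le C\sigma(\frac12B)$, so $\sigma$ is doubling. For general $f$ we
get $(\cM f)^2\le C\big(\cM_\sigma(f^{3/2})\big)^{4/3}$, and (F4) with $p=4/3$
concludes.
\end{proof}

\section{A trace type inequality}

\subsection{A Lipschitz majorant}
For measurable $f\ge0$, define by means of the heat kernel
\[
I_Rf=\int_0^Re^{-r^2\Delta}f\,dr,\qquad If=\int_0^\infty e^{-r^2\Delta}f\,dr.
\]
Up to a constant factor, $I$ is $\Delta^{-1/2}$. Differentiating $If$ would lead
to the Riesz transform. We avoid this, because it is enough to control the
gradient of a majorant.

\begin{lem}\label{lem:major}
Let $f\ge0$ be bounded and measurable, $o\in M$ and $R>0$. There is a compactly
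supported Lipschitz function $\rho$ such that
\[
\rho\ge I_Rf\ \text{ on }B(o,R)\qquad\text{and}\qquad
|d\rho|\le C\,\cM f\ \text{ almost everywhere}.
\]
\end{lem}

\begin{proof}
Suppose that $d(x,y)\le r$. Splitting $M$ into the shells
$\{jr\le d(x,\cdot)<(j+1)r\}$ and using (F1) and \eqref{D}, we find
\begin{equation}\label{cone}
e^{-r^2\Delta}f(x)\le C\sum_{j\ge0}e^{-j^2/5}(j+2)^\nu
\fint_{B(x,(j+2)r)}f\,d\mu\le C_0\,\cM f(y),
\end{equation}
with $C_0=C_0(\kappa,\nu,\lambda)$, since all these balls contain $y$. The
function $m=C_0\cM f$ is bounded and lower semicontinuous. Set
\[
\rho(x)=\inf_\gamma\int_\gamma m\,ds,
\]
where $\gamma$ runs over the piecewise $\cC^1$ paths, parametrized by arc
length, from $x$ to the non-empty set $M\setminus B(o,2R)$. The function $\rho$
vanishes on that set.

If $x\in B(o,R)$, each such path has length at least $R$, and
$d(x,\gamma(r))\le r$. By \eqref{cone},
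\[
\int_\gamma m\,ds\ge\int_0^Rm(\gamma(r))\,dr\ge I_Rf(x).
\]
This is the first inequality.

By concatenation, $|\rho(x)-\rho(y)|\le\int_\gamma m\,ds$ for every path
$\gamma$ from $x$ to $y$. In particular $\rho$ is Lipschitz. In a chart, apply
this bound to the segments parallel to a fixed vector $v$. Lebesgue's
differentiation theorem on each line and Fubini's theorem give
$|d\rho(v)|\le m\,|v|_g$ almost everywhere. Letting $v$ range over a countable
dense set, we obtain $|d\rho|\le m$ almost everywhere.
\end{proof}

\subsection{Removing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:bmo}]
Let $K=\bfA+\|w\|_*/\varepsilon$ and $b=w/K$. By \eqref{V} and (F3), both $b$
and $-b$ satisfy the hypotheses of Lemmas~\ref{lem:hardy} and~\ref{lem:max}. For
$f$ and $\rho$ as in Lemma~\ref{lem:major}, the three lemmas give
\begin{align*}
\int_{B(o,R)}|db|^2(I_Rf)^2e^{\pm2b}d\mu
&\le\int_M|db|^2\rho^2e^{\pm2b}d\mu\le\int_M|d\rho|^2e^{\pm2b}d\mu\\
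&\le C\int_M(\cM f)^2e^{\pm2b}d\mu\le C\int_Mf^2e^{\pm2b}d\mu.
\end{align*}
By monotone convergence we may let $R\to\infty$, and then allow any measurable
$f\ge0$. Replacing $f$ by $e^{\mp b}f$, we get
\[
\big\|e^{\pm b}I(e^{\mp b}f)\,db\big\|\le C\|f\|.
\]
The kernel of $I$ is non-negative and $2\le e^{b(x)-b(y)}+e^{b(y)-b(x)}$. Hence
\[
2\,If\le e^bI(e^{-b}f)+e^{-b}I(e^bf),
\]
and therefore
\begin{equation}\label{unweighted}
\|(If)\,db\|\le C\|f\|.
\end{equation}

Now let $\varphi\in\cC^\infty_c(M)$ and $f=|\Delta^{1/2}\varphi|$, so that
$\|f\|=\|d\varphi\|$. As $\Delta$ has trivial kernel, the spectral theorem gives
\[
\int_0^Re^{-r^2\Delta}\Delta^{1/2}\varphi\,dr\longrightarrow
\frac{\sqrt\pi}2\,\varphi\quad\text{in }L^2_\mu\text{ as }R\to\infty.
\]
Thus $|\varphi|\le2\,If$ almost everywhere, and \eqref{unweighted} yields
$\|\varphi\,dw\|\le CK\|d\varphi\|$.
\end{proof}

\section{The Maz'ya--Verbitsky problem}

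\subsection{The direct implication}
This is the usual argument \cite{MV02,CL}, which goes back to \cite{CG}. If
$V=d^*_\mu\theta$ and \eqref{T} holds, then
\[
|\la V,\varphi\phi\ra|
=\Big|\int_M\la\theta,\varphi\,d\phi+\phi\,d\varphi\ra\,d\mu\Big|
\le\|\varphi\theta\|\,\|d\phi\|+\|\phi\theta\|\,\|d\varphi\|
\le2\sqrt\bfB\,\|d\varphi\|\,\|d\phi\|.
\]

\subsection{The converse}
For a $1$-form $\xi$ and a ball $B$ of radius $r$, put
\[
E(\xi,B)=r\Big(\fint_B|\xi|^2d\mu\Big)^{1/2}.
\]
We use (F2) in the following standard form.

\begin{lem}\label{lem:decay}
If $u\in\Wloc(M)$ is harmonic on $B(x,R)$ and $0<r\le R$, then
\[
E\big(du,B(x,r)\big)\le C\,(r/R)^\alpha\,E\big(du,B(x,R)\big).
\]
\end{lem}

\begin{proof}
For $r>R/4$ this follows from \eqref{D}. Otherwise, let $\chi$ be a cut-off
function of $B(x,r)$. Testing $\Delta u=0$ on $\chi^2(u-u(x))$ gives
Caccioppoli's inequality $\|\chi\,du\|\le2\|(u-u(x))\,d\chi\|$. Hence
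$E(du,B(x,r))\le C\osc_{B(x,2r)}u$. It remains to apply (F2) to $u-u_{B(x,R)}$,
and then \eqref{P}.
\end{proof}

\begin{prop}\label{prop:w}
Assume \eqref{V}. The limit \eqref{deftheta} exists in $\Lloc$ and is
independent of $o$ and of the cut-off functions. It equals $dw$, where
$w\in\Wloc(M)$ solves $\Delta w=V$ and
\begin{equation}\label{morrey}
E(dw,B)\le C\bfA\quad\text{for every ball }B.
\end{equation}
\end{prop}

\begin{proof}
For $\eta\in\cC^\infty_c(M)$, let $\theta_\eta=d\Delta^{-1}(\eta V)$. This form
is linear in $\eta$, and \eqref{V} means that
$\|\theta_\eta\|\le\bfA\|d\eta\|$. If $\eta$ is supported in $B(x,9s)$ and
$|d\eta|\le3/s$, then \eqref{D} gives
\begin{equation}\label{near}
E\big(\theta_\eta,B(x,s)\big)\le C\bfA.
\end{equation}
If moreover $\eta=0$ on $B(x,s)$, then $\Delta^{-1}(\eta V)$ is harmonic on this
ball, and Lemma~\ref{lem:decay} gives
\begin{equation}\label{far}
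E\big(\theta_\eta,B(x,t)\big)\le C\bfA\,(t/s)^\alpha\qquad(0<t\le s).
\end{equation}

Fix a ball $B=B(x,r)$ and cut-off functions $\zeta_k$ of $2^kB$, for $k\ge0$.
Estimate \eqref{near} applies to $\zeta_0$ with $s=r$, and \eqref{far} applies
to $\zeta_{k+1}-\zeta_k$ with $s=2^kr$. So $\theta_{\zeta_k}$ converges in $L^2$
of every ball $B(x,t)$, and its limit $\theta$ satisfies
\begin{equation}\label{sum}
E(\theta,B)\le C\bfA\Big(1+\sum_{k\ge0}2^{-k\alpha}\Big)\le C\bfA.
\end{equation}

Next let $o\in M$, and let $\chi_R$ be any cut-off functions of the balls
$B(o,R)$. For large $R$, choose $k$ so that $s=2^kr$ satisfies $2s\le R<4s$. As
soon as $s\ge d(o,x)$, estimate \eqref{far} applies to $\chi_R-\zeta_k$. Hence
$\theta_{\chi_R}\to\theta$ in $\Lloc$. The data $(B,\zeta_k)$ and $(o,\chi_R)$
were chosen independently of each other, so $\theta$ depends on neither. In
particular \eqref{sum} holds for every ball.

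Finally, subtract from $\Delta^{-1}(\chi_RV)$ its mean on $B(o,1)$. By
\eqref{P}, the resulting functions converge in $\Wloc(M)$. Their limit $w$
satisfies $dw=\theta$ and $\Delta w=\lim\chi_RV=V$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $\theta=d\Delta^{-1}V=dw$ be given by Proposition~\ref{prop:w}, so that
$d^*_\mu\theta=V$. By \eqref{P} and \eqref{morrey}, $\|w\|_*\le C\bfA$.
Theorem~\ref{thm:bmo} now gives $\|\varphi\,\theta\|\le C\bfA\|d\varphi\|$ for
all $\varphi\in\cC^\infty_c(M)$. This is \eqref{T} with $\bfB=C^2\bfA^2$.
\end{proof}

\appendix
\section{The definition by duality}

In \cite{CL}, the form $d\Delta^{-1}V$ is defined through its action on
$\beta\in\cC^\infty_c(T^*M)$. The function
$\varphi_\beta=\Delta^{-1}d^*_\mu\beta$ is written there as a product $f_1f_2$
of two elements of $\hW(M)$. The value assigned to $\beta$ is
$\la V,f_1f_2\ra$, in the sense of the continuous extension to $\hW(M)$ of the
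bilinear form in \eqref{V}. This agrees with \eqref{deftheta}.

\begin{prop}
With $w$ as in Proposition~\ref{prop:w}, every such factorization satisfies
$\la V,f_1f_2\ra=\int_M\la dw,\beta\ra\,d\mu$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, the map $f\mapsto f\,dw$ is continuous from $\hW(M)$
to $L^2_\mu$. Hence $\la dw,d\varphi_\beta\ra=\la dw,f_1df_2+f_2df_1\ra$ is
integrable, and its integral is $\la V,f_1f_2\ra$.

Let $B=B(o,R)$ contain the support of $\beta$, and put
\[
\xi_R=(w-w_{2B})\,d\chi_R,\qquad u_R=\Delta^{-1}d^*_\mu\xi_R\in\hW(M).
\]
By \eqref{P}, \eqref{D} and \eqref{morrey},
$\|du_R\|\le\|\xi_R\|\le C\bfA\,\mu(B)^{1/2}/R$. Since $u_R$ is harmonic on $B$,
Lemma~\ref{lem:decay} shows that $du_R\to0$ in $\Lloc$ as $R\to\infty$.

Now test the equation $\Delta\varphi_\beta=d^*_\mu\beta$ on
$\chi_R(w-w_{2B})-u_R\in\hW(M)$. As $\xi_R-du_R$ is orthogonal to
$d\varphi_\beta$, we obtain
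\[
\int_M\chi_R\la dw,d\varphi_\beta\ra\,d\mu=\int_M\la dw-du_R,\beta\ra\,d\mu.
\]
The result follows by letting $R\to\infty$.
\end{proof}

\end{document}
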